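# Joint Unitary Triangularization via Lossless Filters: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simultaneous triangularization of $K$ complex $n\times n$ matrices of unit determinant is considered. Khina, Livni, Hitron and Erez showed that, when $N\ge n^{K-1}$ channel uses are processed together, one precoder brings all $K$ matrices to triangular form with unit diagonal, at a cost of $n^{K-1}-1$ channel uses. A short proof of this theorem is given, with the same parameters. The precoder is sought as a matrix polynomial that is unitary on the unit circle. A diagonal scaling then reduces the problem for $K$ matrices to the same problem for $K-1$ matrices of the same size. The theorem follows by arranging the coefficients of the polynomials in block Toeplitz matrices.

**Index Terms.** Matrix decompositions, geometric mean decomposition, space–time modulation, paraunitary filters, common-message broadcast, Gaussian MIMO.

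## I. Introduction

Matrix decompositions allow codes designed for scalar channels to be used over multiple-input multiple-output (MIMO) channels. For a single user, the geometric mean decomposition (GMD) [1]–[3] makes the channel matrix triangular with a constant diagonal. Successive interference cancellation then leaves scalar sub-channels of equal gains.

When a common message is sent to $K$ users, each receiver chooses its own left unitary factor, but the right factor belongs to the transmitter and is shared. Two matrices can still be given equal diagonals [4]. Constant diagonals, however, may be out of reach even for two.

**Example 1 (No exact joint GMD).** Let

$$
A_1=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad A_2=\begin{pmatrix}1&2\\0&1\end{pmatrix}.
$$

Suppose that $U_1^\dagger A_1V$ and $U_2^\dagger A_2V$ are upper triangular with unit diagonals, where $U_1,U_2,V$ are unitary. The first column $\mathbf v$ of $V$ then satisfies $\|\mathbf v\|=\|A_1\mathbf v\|=\|A_2\mathbf v\|=1$. The conditions on $\mathbf v$ and $A_1\mathbf v$ force $|v_1|=1/\sqrt5$ and $|v_2|=2/\sqrt5$. But then $\|A_2\mathbf v\|\ge|v_1+2v_2|\ge 3/\sqrt5>1$, a contradiction.

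Processing several channel uses together was proposed as a remedy in [5], [6]. The main theorem of Khina, Livni, Hitron and Erez [7, Theorem 4] states that this always succeeds, provided that a bounded number of dimensions is given up. It yields a scheme that approaches the common-message capacity with scalar codes [7, Corollary 3]. A variant was later applied to the dirty multiple-access channel [8].

The proof in [7] is the only general one we know of. It is a $K$-step algorithm on time-extended matrices, initially of size $nN\times nN$. Between steps, rows and columns are discarded and reordered according to an index formula. For the algorithm to work, each reordering must preserve triangularity and must produce identical diagonal blocks, which must be identity matrices for all the users already treated. These properties depend on the pattern of zeros left by all the earlier steps. Four special cases are worked out in [7] ahead of the general one (Section VII-B and Appendices F–I).

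The aim of this note is to remove the need for that analysis. The key is the following identity. If $R$ is upper triangular and $\Lambda(z)=\operatorname{diag}(1,z,\dots,z^{n-1})$, then

$$
\big[\Lambda(z)^{-1}R\,\Lambda(z)\big]_{ij}=R_{ij}\,z^{\,j-i}. \tag{1}
$$

For $|z|=1$, the matrix $\Lambda(z)$ is unitary, so it is an admissible operation. As a polynomial in $z$, the right-hand side has the diagonal part of $R$ as its constant term. This lets us replace triangular matrices by their diagonal parts. A matrix with unit diagonal is thereby replaced by the identity, and its user drops out. What remains is the original problem with one user fewer, so a plain induction applies. There are no reorderings and no zero patterns to follow, and $N$ enters only at the last step.

The ingredients have earlier sources. Spending one GMD per user, staggering the streams in time, and using the invariance of the identity matrix are ideas of [6], [7], and our precoder is of the same kind as theirs. Staggering goes back to Foschini's diagonal layering [9]. The scaling (1) is a textbook device for shrinking the off-diagonal part of a triangular matrix [10, proof of Lemma 5.6.10]. Lossless (paraunitary) filters and their block Toeplitz matrices are standard in filter-bank theory [11], and filters have served as space–time precoders in [12], [13]. The contribution here is the reduction from $K$ users to $K-1$, and the proof that results from it.

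Section II fixes notation and Section III recalls the single-matrix decompositions. The theorem is stated and proved in Section IV. Section V gives some extensions and Section VI concludes.

## II. Notation

- $A^\dagger$ is the conjugate transpose of $A$, and $I$ is the identity matrix.
- A matrix is *unit triangular* if it is upper triangular and all its diagonal entries equal $1$.
- $K$ is the number of users and $N$ is the number of time extensions. The matrix $I_N\otimes A$ is block diagonal with $N$ copies of $A$. Script letters denote time-extended matrices.
- The variable $z$ ranges over the unit circle. Laurent polynomials that agree there have the same coefficients.
- A *filter of length $L$* is a polynomial $X(z)=\sum_{a=0}^{L-1}X[a]z^a$ with $n\times n$ coefficients, some of which may vanish. We set $X[a]=0$ for all other $a$. Note that $X(z)^\dagger=\sum_a X[a]^\dagger z^{-a}$.
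- A filter is *lossless* if $X(z)$ is unitary for every $z$ on the unit circle.
- $O(z^m)$ stands for a matrix polynomial divisible by $z^m$.

## III. Single-Matrix Triangularization: Known Results

Two decompositions are used. The first is the QR decomposition: every invertible matrix equals $QR$, with $Q$ unitary and $R$ upper triangular with positive diagonal. The second is the following.

**Lemma 1 (GMD [1]–[3]).** *If $A$ is an $n\times n$ matrix with $|\det A|=1$, then there are unitary matrices $Q$ and $W$ such that $Q^\dagger AW$ is unit triangular.*

For completeness, the standard short proof is given in the Appendix.

## IV. Nearly-Optimal $K$-GMD

**Theorem 1 (Nearly-optimal $K$-GMD [7, Theorem 4]).** *Let $A_1,\dots,A_K$ be complex $n\times n$ matrices with $|\det A_k|=1$. Let $N\ge n^{K-1}$, and put*

$$
\tilde n=n\big(N-(n^{K-1}-1)\big).
$$

*Then there are $nN\times\tilde n$ matrices $\mathcal U_1,\dots,\mathcal U_K,\mathcal V$ with orthonormal columns such that*

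$$
\mathcal U_k^\dagger\,(I_N\otimes A_k)\,\mathcal V
$$

*is unit triangular for every $k$. In particular, the retained fraction of dimensions, $\tilde n/(nN)$, tends to $1$ as $N\to\infty$.*

We first solve the problem with filters, and then write the filters as matrices.

### A. Triangularization via Lossless Filters

**Lemma 2.** *Let $A_1,\dots,A_K$ be complex $n\times n$ matrices with $|\det A_k|=1$. Then there are lossless filters $U_1,\dots,U_K,V$ of length $n^{K-1}$ and unit triangular matrices $T_1,\dots,T_K$ such that*

$$
U_k(z)^\dagger A_kV(z)=T_k+O(z),\qquad k=1,\dots,K. \tag{2}
$$

*Proof.* We use induction on $K$. The case $K=1$ is Lemma 1. Let $K\ge2$ and $\ell=n^{K-2}$.

Apply Lemma 1 to $A_K$ to obtain $Q_K$ and $W$. For $k<K$, let $Q_k$ be the unitary factor in the QR decomposition of $A_kW$. All the matrices $R_k=Q_k^\dagger A_kW$ are then upper triangular. Their diagonal parts $D_k$ satisfy $|\det D_k|=1$, and $D_K=I$.

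The induction hypothesis, applied to $D_1,\dots,D_{K-1}$, gives lossless filters $U_k',V'$ of length $\ell$ and unit triangular matrices $T_k$ with

$$
U_k'(z)^\dagger D_kV'(z)=T_k+O(z) \tag{3}
$$

for $k<K$. Since $D_K=I$, (3) also holds for $k=K$, with $U_K'=V'$ and $T_K=I$.

Let $\Delta(z)=\operatorname{diag}(1,z^{\ell},\dots,z^{(n-1)\ell})$, and define

$$
V(z)=W\Delta(z)V'(z),\qquad U_k(z)=Q_k\Delta(z)U_k'(z). \tag{4}
$$

These filters are lossless, and their length is $(n-1)\ell+\ell=n^{K-1}$. The $(i,j)$ entry of $\Delta(z)^\dagger R_k\Delta(z)$ is $[R_k]_{ij}\,z^{(j-i)\ell}$, which vanishes for $j<i$. This matrix therefore equals $D_k+O(z^\ell)$, and

$$
U_k(z)^\dagger A_kV(z)=U_k'(z)^\dagger\big(D_k+O(z^\ell)\big)V'(z)=T_k+O(z).
$$

The last equality follows from (3), because $U_k'(z)^\dagger$ contains no power of $z$ below $z^{-(\ell-1)}$ and $V'(z)$ contains no negative power. ∎

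### B. Proof of Theorem 1

Let $L=n^{K-1}$ and $M=N-L+1$, so that $\tilde n=nM$. To a filter $X$ of length $L$ associate the matrix of $N\times M$ blocks

$$
\mathcal X=\begin{pmatrix}
X[L-1]&&\\
\vdots&\ddots&\\
X[0]&&X[L-1]\\
&\ddots&\vdots\\
&&X[0]
\end{pmatrix},
$$

whose $(t,s)$ block is $X[L-1+s-t]$. Since $N=M+L-1$, every block column contains all $L$ coefficients. Hence, for any two such filters $X,Y$ and any $n\times n$ matrix $A$, the $(r,s)$ block of $\mathcal X^\dagger(I_N\otimes A)\mathcal Y$ is

$$
\sum_{a=0}^{L-1}X[a]^\dagger A\,Y[a+s-r]
=\text{the coefficient of }z^{s-r}\text{ in }X(z)^\dagger A\,Y(z). \tag{5}
$$

Let $\mathcal U_k$ and $\mathcal V$ be the matrices associated with the filters of Lemma 2. For lossless $X=Y$ and $A=I$, (5) gives $\mathcal X^\dagger\mathcal X=I$. Thus $\mathcal U_k$ and $\mathcal V$ have orthonormal columns. By (2) and (5), the $(r,s)$ block of $\mathcal U_k^\dagger(I_N\otimes A_k)\mathcal V$ is $0$ for $s<r$ and is $T_k$ for $s=r$. This matrix is therefore unit triangular. ∎

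**Example 2 (Example 1 revisited).** Here $A_2$ is already unit triangular and $A_1$ is diagonal, so we may take $W=Q_1=Q_2=I$. A GMD of $D_1=A_1$, substituted in (4), gives

$$
V(z)=U_2(z)=\frac1{\sqrt5}\begin{pmatrix}1&-2\\2z&z\end{pmatrix},\qquad
U_1(z)=\frac1{\sqrt5}\begin{pmatrix}2&-1\\z&2z\end{pmatrix}.
$$

Indeed,

$$
U_1^\dagger A_1V=\begin{pmatrix}1&-3/2\\0&1\end{pmatrix},\qquad
U_2^\dagger A_2V=I+\frac{2z}{5}\begin{pmatrix}2&1\\-4&-2\end{pmatrix}.
$$

For every $N\ge2$, these filters provide both users with $2N-2$ sub-channels of unit gain.

## V. Extensions

### A. Closed Form of the Precoder

Unrolling (4), with $\Lambda$ as in (1), gives

$$
V(z)=W_K\,\Lambda\big(z^{n^{K-2}}\big)\,W_{K-1}\cdots W_3\,\Lambda(z^{n})\,W_2\,\Lambda(z)\,W_1,
$$

where $W_1,\dots,W_K$ are constant unitary matrices. Each $U_k$ has the same form. The whole design takes $K$ GMDs and $K(K-1)/2$ QR decompositions, all of size $n\times n$, and does not depend on $N$. The number of channel uses lost is the sum of the degrees of the factors:

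$$
(n-1)(1+n+\dots+n^{K-2})=n^{K-1}-1.
$$

### B. Equal Diagonals for $K+1$ Matrices

If the diagonals need only be equal, rather than constant, one more user can be served at the same cost [7], [8]. This is known as joint equi-diagonal triangularization (JET), and the same induction proves it.

**Corollary 1 (Nearly-optimal $(K+1)$-JET).** *Let $A_1,\dots,A_{K+1}$ be $n\times n$ matrices with $|\det A_k|=1$, and let $N$ and $\tilde n$ be as in Theorem 1. Then there are $nN\times\tilde n$ matrices $\mathcal U_1,\dots,\mathcal U_{K+1},\mathcal V$ with orthonormal columns such that the matrices $\mathcal U_k^\dagger(I_N\otimes A_k)\mathcal V$ are upper triangular and share one positive diagonal, whose entries have product $1$.*

*Proof.* We first recall the two-matrix decomposition of [4]. Let $|\det A|=|\det B|=1$. Lemma 1 gives unitary $Q,P$ for which $T=Q^\dagger AB^{-1}P$ is unit triangular. Write the QR decomposition of $B^{-1}P$ as $WR^{-1}$. Then $P^\dagger BW=R$ and $Q^\dagger AW=TR$ are upper triangular and share a positive diagonal of product $1$.

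Now repeat the proof of Lemma 2 for $K+1$ matrices, requiring the $T_k$ to be upper triangular with a common positive diagonal of product $1$. The two-matrix decomposition is the case $K=1$. In the inductive step, obtain $W,Q_K,Q_{K+1}$ by applying it to $A_K$ and $A_{K+1}$, so that $D_K=D_{K+1}$. Apply the induction hypothesis to $D_1,\dots,D_K$, and set $U'_{K+1}=U'_K$ and $T_{K+1}=T_K$. The argument from (4) onward, including Section IV-B, is unchanged. ∎

**Remark 1 (Real matrices).** The QR decomposition and the proof of Lemma 1 are valid over the reals. Hence, if the $A_k$ are real, the matrices $\mathcal U_k$ and $\mathcal V$ in Theorem 1 and Corollary 1 may be taken to be real.

## VI. Discussion and Further Research

The nearly-optimal $K$-GMD was derived from the single-matrix GMD by one induction and one comparison of coefficients. The result covers all $n$, $K$ and $N\ge n^{K-1}$, and retains exactly as many dimensions as in [7].

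The proof does not reduce the number of time extensions, which the authors of [7] expect, on numerical grounds, to be far from minimal. It does show where the exponential growth arises. The exponents in $\Delta$ are spaced by the full length of the filters that serve the remaining users, so each user multiplies the length by $n$. Section IV-B applies to filters of any length, so any shorter lossless solution of (2) would improve Theorem 1 directly.

## Appendix: Proof of Lemma 1

We use induction on $n$. For $n=1$, take $Q=A$ and $W=1$.

Let $n\ge2$. The singular values of $A$ have product $1$, so the smallest is at most $1$ and the largest is at least $1$. Since the unit sphere is connected, some unit vector $\mathbf w$ satisfies $\|A\mathbf w\|=1$. Choose unitary matrices $W_0$ and $Q_0$ with first columns $\mathbf w$ and $A\mathbf w$, respectively. Then

$$
Q_0^\dagger AW_0=\begin{pmatrix}1&*\\0&B\end{pmatrix},\qquad|\det B|=1.
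$$

By induction, $Q_1^\dagger BW_1$ is unit triangular for some unitary $Q_1$ and $W_1$. Take $Q=Q_0\operatorname{diag}(1,Q_1)$ and $W=W_0\operatorname{diag}(1,W_1)$. ∎
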